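# Selection rule and amplitude of the quench-induced cradle mode of bosons in deep one-dimensional lattices

Claude

*Autonomous unpublished manuscript*

## Abstract

The intrawell dipole oscillation, or cradle mode, of quenched repulsive bosons in a finite one-dimensional lattice is determined analytically. The results hold for any number of atoms and wells, include all bands, and are exact to leading order at large depth $V_0$. For filling $\nu>1$ we obtain the amplitude and waveform of the asymmetry of every well after an interaction quench. At fixed coupling the amplitude scales as $V_0^{-5/4}$, and this term is present if and only if the filling is incommensurate and there are at least three wells. For an initial repulsion comparable with the band gap, including impenetrable bosons, it scales as $V_0^{-3/4}$ and also vanishes when one atom is missing from integer filling. For $\nu\le1$ a negative interaction quench produces an exponentially small asymmetry at all times. A strong reduction of the lattice depth then produces an asymmetry of order one if and only if there are at least two vacancies.

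## I. Introduction

A few atoms in an optical lattice form a closed quantum system whose interaction and confinement can be switched faster than the atoms move [1,2]. Such a quench populates excited bands. It thereby creates motion inside the wells, which a single-band model cannot describe.

One such motion is the cradle mode, a dipole-like oscillation that Mistakidis, Cao and Schmelcher traced to over-barrier transport [3]. From simulations of four bosons in three wells and five bosons in eight wells, they concluded that a negative interaction quench excites it only at incommensurate filling $\nu>1$, while lower fillings require a quench of the barrier [4]. Later simulations covered driven lattices, repeated and linear quenches and modulated interactions [5], as well as dipolar atoms [6]. To our knowledge, neither a derivation of the rule nor a formula for the amplitude has been given.

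The closest analytical work is that of Corson and Bohn [7]. They showed that an interaction quench releases a ballistic $k^{-4}$ momentum tail from a pair of atoms, with a weight set by the initial contact [8]. They also estimated the probability for one pair to leave a lattice site by counting the momenta above the barrier. The many-body problem, in which the emitted atoms collide with others, was left open.

Here we solve that problem in a deep lattice. The picture of ballistic pairs is taken from Ref. [7]. We prove that these pairs determine the asymmetry for any particle number, although the trapped atoms far outnumber them. The resulting formula, Eq. (8), turns the rule of Ref. [4] into a necessary and sufficient condition and reveals an exception at strong coupling.

Section II defines the model and the observables. Section III treats the interaction quench and then the barrier quench, and Sec. IV concludes. The initial state is derived in the Appendix.

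## II. Theoretical Framework

We consider $N\ge2$ bosons in $n\ge2$ wells centered at $z_l=(l-\tfrac12)\pi$, with hard walls on the barrier tops $x=0$ and $x=n\pi$. In recoil units,

$$H_g=\sum_i\left(-\partial_i^2+\lambda^2\cos^2x_i\right)+gW,\qquad W=\sum_{i<i'}\delta(x_i-x_{i'}),\qquad \lambda=\sqrt{V_0}.\tag{1}$$

The ground state $\Psi$ at coupling $g_{in}$ has energy $E=O(\lambda)$. For $t>0$ it evolves with $H_f=H_{g_f}$, and we put $\delta g=g_f-g_{in}$. We let $\lambda\to\infty$ at fixed $N$, $n$ and $g_f\ge0$, in one of two regimes:

- **(F) Fixed coupling.** Here $g_{in}>0$ is fixed. The repulsion dominates the tunneling but is small compared with the band gap.
- **(S) Strong coupling.** Here $g_{in}=\gamma\sqrt\lambda$ with fixed $0<\gamma\le\infty$. The interaction energy is comparable with the band gap, and $\gamma=\infty$ is the Tonks–Girardeau gas [9].

The letters $c,C$ denote positive constants independent of $\lambda$.

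The cradle mode in well $j$ is measured by the odd part of the density $\rho$,

$$D_j(t)=\int a(x-z_j)\rho(x,t)\,dx=\langle A_j\rangle,\qquad A_j=\sum_i a(x_i-z_j).\tag{2}$$

The weight $a$ is odd, vanishes outside $[-\pi/2,\pi/2]$, and is smooth on that interval unless stated otherwise. The choice $a(y)=y$ gives the dipole moment. The choice $a(y)=-\operatorname{sgn}y$, treated separately, gives the half-well imbalance of Ref. [4]. Let $R$ reflect every atom about the center of the well in which it is found. Then $RA_jR=-A_j$.

We repeatedly use the trace inequality

$$\langle u|W|u\rangle\le C\|u\|\,\|\nabla u\|\le C\lambda^{-1}\langle u|H_0+\lambda^2|u\rangle .\tag{3}$$

We also use standard semiclassical results [10], with scaled momentum $\xi=k/\lambda$ and time $\tau=\lambda t$. Along subsequences, the Wigner functions of a bounded family of states with energy $O(\lambda^2)$ converge to a positive measure on phase space. This measure gives the limit of every bounded position observable whose discontinuities have measure zero. It has three further properties:

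1. For smooth, compactly supported real $b$, the operator $b(H_0/\lambda^2)$ multiplies it by $b\big(\sum_i(\xi_i^2+\cos^2x_i)\big)^2$.
2. The evolution $e^{-iH_0\tau/\lambda}$ transports it along classical orbits, uniformly for bounded $\tau$.
3. Families with mutually singular measures do not interfere.

The walls are handled by extending wave functions to odd $2n\pi$-periodic functions, so that orbits are reflected. In the extended lattice, an atom leaving a well center with momentum $\xi$ has a displacement $X(\tau,\xi)$ obeying $\dot X^2=4(\xi^2-\sin^2X)$. It is trapped for $|\xi|<1$. For $\xi>1$, $X=\operatorname{am}(2\xi\tau,1/\xi)$ is the Jacobi amplitude with modulus $1/\xi$.

## III. Quench dynamics

We begin with the ground state. Write $N=mn+r$ with $0\le r<n$, so that $\nu=m+r/n$. Let $\Phi_k$ and $e_k(\gamma)$ be the positive ground state and the energy of $k$ bosons with Hamiltonian $\sum_i(-\partial_i^2+y_i^2)+\gamma W$, taking $\gamma=0$ in regime (F). The number state $|N_1,\dots,N_n\rangle$ places $\Phi_{N_l}$, scaled to width $\lambda^{-1/2}$, in well $l$. The Appendix proves

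$$\Psi=\sum_{N_l\in\{m,m+1\}}C_{N_1\dots N_n}|N_1,\dots,N_n\rangle+o(1),\qquad \|R\Psi-\Psi\|=O(e^{-c\lambda}).\tag{4}$$

The first error is measured in the norm $\|u\|+\lambda^{-1/2}\|\nabla u\|$. The coefficients form the ground state of $r$ hard-core bosons with one-particle matrix

$$T_\beta=-\sum_{l=1}^{n-1}\big(|l\rangle\langle l+1|+\text{h.c.}\big)+\beta\big(|1\rangle\langle1|+|n\rangle\langle n|\big).\tag{5}$$

The walls give $\beta=1/(m+1)$ in (F) and $\beta=1$ in (S). This makes precise the picture of delocalized atoms on a localized background [11].

Well $l$ thus holds an extra atom with probability $p_l$, the $l$-th diagonal element of the projector onto the $r$ lowest eigenvectors of $T_\beta$. Since $p_l=p_{n+1-l}$, reflection in the walls extends $p$ to all integers with $p_{1-l}=p_l=p_{l+n}$. For $\beta=1$ the eigenvectors are $\sin[\pi s(l-\frac12)/n]$, $s=1,\dots,n$. In their densities the oscillating terms for $s$ and $n-s$ cancel, so

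$$p_l=\frac rn-\frac1n\sum_{s=1}^{\min(r,\,n-1-r)}\cos\frac{2\pi s(l-\frac12)}{n}\qquad(\beta=1).\tag{6}$$

### A. Interaction quench to weak repulsion for filling $\nu>1$

A well with $k$ atoms emits pairs with the strength

$$\Gamma_k=\begin{cases}(\delta g)^2\sqrt{\lambda/2\pi}\;k(k-1)/2,&\text{(F)},\\[2pt] \lambda^{3/2}\gamma^2e_k'(\gamma),&\text{(S)},\ \gamma<\infty,\\[2pt] 8\lambda^{3/2}\sum_{0\le b<b'<k}\int(h_bh_{b'}'-h_b'h_{b'})^2\,dy,&\gamma=\infty,\end{cases}\tag{7}$$

where $h_b$ are the normalized Hermite functions. Put $\varepsilon^2=V_0^{-5/4}$ in (F) and $\varepsilon^2=V_0^{-3/4}$ in (S), so that $\Gamma_k=O(\varepsilon^2\lambda^3)$. Our main result is that, uniformly for bounded $\tau\ge0$,

$$\boxed{D_j(\tau/\lambda)=\frac{\Gamma_{m+1}-\Gamma_m}{4\pi\lambda^3}\,S_j(\tau)+o(\varepsilon^2),}\tag{8}$$

with the waveform

$$S_j(\tau)=\sum_{d\ge1}(p_{j-d}-p_{j+d})K_d(\tau),\qquad K_d(\tau)=\int_1^\infty a\big(X(\tau,\xi)-\pi d\big)\frac{d\xi}{\xi^4}.\tag{9}$$

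The next three subsections prove Eq. (8). We then read off the selection rule and extend the formula to the half-well imbalance.

#### 1. Mirror symmetry below the barrier

Let $\chi$ be smooth and vanish on $[\frac12,\infty)$, and let $G=\chi(H_f/\lambda^2)e^{-iH_ft}$ with $|t|\le1$. Then

$$\|[G,R]\|=O(e^{-c\lambda}).\tag{10}$$

To see this, take $\Theta=\prod_i\theta(\cos^2x_i)$, where $\theta$ is smooth, equals one on $[0,\frac34]$ and vanishes near $1$. The operator $R\Theta$ is self-adjoint, and $[H_f,R\Theta]=R[H_f,\Theta]$. Both $[H_f,\Theta]$ and $1-\Theta$ are supported where the potential is at least $3\lambda^2/4$. The $O(\lambda^N)$ eigenfunctions with energy below $\lambda^2/2$ are exponentially small there, as are their gradients. This is Agmon's estimate [12], whose proof is unchanged by the positive term $g_fW$.

In the eigenbasis of $H_f$, the elements of $[G,R\Theta]$ are those of $[H_f,R\Theta]$ times bounded difference quotients. They vanish unless one of the two energies is below $\lambda^2/2$. Summing their squares and removing $\Theta$ gives Eq. (10).

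Now choose smooth steps $\chi_0$ and $\chi_1$ that fall from one to zero on $[\frac1{16},\frac18]$ and $[\frac14,\frac12]$, respectively. The functions $\chi_0$, $\chi_1-\chi_0$ and $1-\chi_1$ of $H_f/\lambda^2$ split $\Psi(t)$ into $\Psi_{lo}+\Psi_{mid}+\Psi_{hi}$. By Eqs. (4) and (10), the first two parts are even under $R$ up to exponentially small errors. With $\Psi_>=\Psi_{mid}+\Psi_{hi}$ we therefore have

$$D_j=\langle\Psi_>|A_j|\Psi_>\rangle+2\operatorname{Re}\langle\Psi_{hi}|A_j|\Psi_{lo}\rangle+O(e^{-c\lambda}).\tag{11}$$

In the cross term we may replace $A_j$ by the smooth function $\tilde A=A_j\Theta$. If $Q$ projects onto $H_f\ge\lambda^2/4$, then

$$Q\tilde A\Psi_{lo}=\int_0^\infty e^{-sH_f}Q\,[H_f,\tilde A]\,e^{sH_f}\Psi_{lo}\,ds .$$

The commutator is a first-order differential operator with bounded coefficients. The integrand thus has norm at most $Ce^{-s\lambda^2/8}\|(H_f+1)^{1/2}\Psi\|$. Since $\langle\Psi|H_f|\Psi\rangle=O(\lambda)$,

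$$|\langle\Psi_{hi}|A_j|\Psi_{lo}\rangle|\le C\lambda^{-3/2}\|\Psi_{hi}\|.\tag{12}$$

#### 2. Emission of pairs

The initial eigenvalue equation gives

$$(H_f-E)\Psi=F=\sum_{i<i'}\delta(x_i-x_{i'})f_{ii'}.\tag{13}$$

Here $f_{12}=\delta g\,\Psi|_{x_1=x_2}$ for finite $g_{in}$, and $f_{12}=-2(\partial_1-\partial_2)\Psi|_{x_1=x_2+0}$ for $\gamma=\infty$.

By Eqs. (3) and (4), or by part 4 of the Appendix for $\gamma=\infty$, each $f_{ii'}$ is a finite sum of fixed profiles scaled to width $\lambda^{-1/2}$ and centered at well bottoms. The $L^2$ error is $o(\varepsilon\lambda^{3/2})$. To leading order, the profiles in which the pair occupies well $l$ have total squared norm

$$\bar\Gamma_l=\Gamma_m+p_l(\Gamma_{m+1}-\Gamma_m).$$

The three lines of Eq. (7) follow from the Gaussian integral, the Hellmann–Feynman theorem and the Slater determinant, respectively.

Equation (3) now gives $\|(H_0+\lambda^2)^{-1/2}F\|\le C\varepsilon\lambda$. Dividing Eq. (13) by $H_f-E$ shows that $\Psi_>$ and $\Psi_{hi}$ have norm $O(\varepsilon)$. The cross term (12) is thus $O(\varepsilon\lambda^{-3/2})=o(\varepsilon^2)$. Likewise, the part of $\Psi$ above the energy $\Lambda\lambda^2$ has norm $O(\varepsilon\Lambda^{-1/2})$.

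We may therefore replace $\Psi_>(0)/\varepsilon$ by $u=\varepsilon^{-1}\zeta(H_f/\lambda^2)\Psi$, where $\zeta$ is $1-\chi_0$ cut off smoothly above $\Lambda$, and let $\Lambda\to\infty$ at the end. With $b(s)=\zeta(s)/s$, Eq. (13) yields $u=\varepsilon^{-1}\lambda^{-2}b(H_f/\lambda^2)F+O(1/\lambda)$. By Eq. (3), $g_fW$ is a form perturbation of $H_0+\lambda^2$ of relative size $O(1/\lambda)$. The resolvent identity, inserted in the Helffer–Sjöstrand formula for $b$ [10], then gives

$$u=u_0+O(1/\lambda),\qquad u_0=\varepsilon^{-1}\lambda^{-2}b(H_0/\lambda^2)F .\tag{14}$$

Consider one profile $f$, which we may take smooth and compactly supported by $L^2$ approximation. The Fourier transform of $\delta(x_1-x_2)f$ is independent of $k=(k_1-k_2)/2$. In $k_1+k_2,k_3,\dots,k_N$ it is concentrated on the scale $\sqrt\lambda\ll\lambda$. Its weight $\|f\|^2\lambda\,d\xi/2\pi$ therefore lies on the momenta $(\xi,-\xi,0,\dots,0)$.

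By property 1, $\lambda^{-2}b(H_0/\lambda^2)$ multiplies this weight by $\zeta(2\xi^2)^2/(4\lambda^4\xi^4)$. Different pairs, profiles and mirror images have disjoint supports in phase space, so their weights add by property 3. Counting both members of each pair, well $l$ emits

$$\frac{\bar\Gamma_l}{4\pi\lambda^3}\,\zeta(2\xi^2)^2\,\frac{d\xi}{\xi^4}\tag{15}$$

atoms into $d\xi$. All other atoms rest at well bottoms.

#### 3. Over-barrier transport

We next show that collisions do not alter the flight. Let $u(\tau)$ evolve with $H_f$ and $u_0(\tau)$ with $H_0$. Both have gradients $O(\lambda)$, so Eq. (3) gives

$$\Big|\frac{d}{d\tau}\langle u|u_0\rangle\Big|=\frac{g_f}{\lambda}|\langle u|W|u_0\rangle|\le C\big[\lambda^{-1}\langle u_0|W|u_0\rangle\big]^{1/2}\le C.$$

Apply the trace inequality in a thin slab around $x_1=x_2$, using only the normal derivative, and shrink the slab after taking $\lambda\to\infty$. If $\mu_\tau$ is the measure of $u_0(\tau)$, this yields

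$$\limsup_{\lambda\to\infty}\lambda^{-1}\langle u_0|\delta(x_1-x_2)|u_0\rangle\le C\Big[\int_{x_1=x_2}(\xi_1-\xi_2)^2\,d\mu_\tau\Big]^{1/2}.\tag{16}$$

On a classical orbit, two atoms meet with different velocities only at isolated instants. By Fubini's theorem, the right-hand side vanishes for almost every $\tau$. Dominated convergence and conservation of the norms then give $\|u(\tau)-u_0(\tau)\|\to0$, uniformly for bounded $\tau$.

It remains to average $A_j$ over the classical motion. The discontinuities at the barrier tops carry no weight, since $X$ is strictly increasing in $\xi>1$ for $\tau>0$. Resting atoms contribute $a(0)=0$, and trapped atoms with momenta $\pm\xi$ cancel. For $|\xi|>1$ we have $\zeta\to1$ as $\Lambda\to\infty$. In the extended lattice, atoms arriving from well $j-d$ contribute $\bar\Gamma_{j-d}K_d/4\pi\lambda^3$, and those from well $j+d$ contribute $-\bar\Gamma_{j+d}K_d/4\pi\lambda^3$. Summing over $d$ proves Eq. (8).

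#### 4. The cradle mode and its selection rule

If $p$ is uniform, every $S_j$ vanishes. For the converse, let $a\not\equiv0$ have one sign on $y>0$, as both observables of Sec. II do. Substituting $x=2\xi\tau$ in Eq. (9) gives, by dominated convergence,

$$\frac{K_d(\tau)}{(2\tau)^3}\xrightarrow{\tau\to0}\int\frac{a(y)\,dy}{(\pi d+y)^4}=-\frac16\int_0^\infty s^3\hat a(s)e^{-\pi ds}ds,\qquad \hat a(s)=\int a(y)\sinh(sy)\,dy .$$

The same domination covers the sum over $d$. Expand $p_l=\sum_qP_q\cos[q(l-\frac12)]$, where $q$ runs over the multiples of $2\pi/n$ in $[0,\pi)$. A geometric series then gives

$$\lim_{\tau\to0}\frac{S_j(\tau)}{(2\tau)^3}=-\sum_{q>0}P_q\sin[q(j-\tfrac12)]\int_0^\infty\frac{s^3\hat a(s)\sin q}{6(\cosh\pi s-\cos q)}\,ds .\tag{17}$$

The integrals are nonzero and have a common sign, and the sines are linearly independent functions of $j$. Hence some $S_j$ is nonzero whenever $p$ is nonuniform.

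For $\beta=1$, Eq. (6) shows that $p$ is nonuniform exactly when $1\le r\le n-2$. All terms of Eq. (17) then have the same sign at $j=1$, so the outer wells respond. For $0<\beta<1$, part 5 of the Appendix shows that $p$ is nonuniform exactly when $n\ge3$ and $r\ne0$. For $\nu>1$ and $\delta g\ne0$, the asymmetry therefore has the following size.

| Setup | Regime (F) | Regime (S) |
|---|---|---|
| $r=0$, or $n=2$ | $o(V_0^{-5/4})$ | $o(V_0^{-3/4})$ |
| $1\le r\le n-2$ | order $V_0^{-5/4}$ | order $V_0^{-3/4}$ |
| $r=n-1$, $n\ge3$ | order $V_0^{-5/4}$ | $o(V_0^{-3/4})$ |

The nonzero entries require $\Gamma_{m+1}\ne\Gamma_m$. By Eq. (7), this holds in (F), for $\gamma=\infty$, and for every $\gamma$ when $1<\nu<2$. In the remaining case $e_{m+1}'-e_m'$ is analytic in $\gamma$ and positive at $\gamma=0$. It can vanish at most at isolated values of $\gamma$, which we have not excluded. Equation (8) holds at such values too.

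The waveform is a true oscillation: a nonzero $S_j$ changes sign infinitely often. Each $\xi$ contributes to $S_j$ a bounded, even function of $\tau$ with period $nT(\xi)$, where $T$ is the time needed to cross one well. This function has zero mean, because $a$ is odd and the speed is even about each center. Since $T$ diverges only logarithmically at $\xi=1$, all its powers are integrable against $\xi^{-4}$. Repeated integration by parts then shows that $\int_{\mathbb R}S_j(|\tau|)P(\tau)e^{-\eta\tau^2}d\tau\to0$ as $\eta\to0$, for every polynomial $P$. With finitely many sign changes we could choose $PS_j\ge0$, and monotone convergence would force $S_j\equiv0$.

As an example, take four impenetrable bosons in a triple well. Then $p=(\frac16,\frac23,\frac16)$ and $\Gamma_2=16\lambda^{3/2}/\sqrt{2\pi}$, so $D_2=0$ and

$$D_1=-D_3=-\frac{\sqrt2}{\pi^{3/2}}V_0^{-3/4}\,(K_1-K_2+K_4-K_5+\cdots)+o(V_0^{-3/4}).\tag{18}$$

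Throughout regime (S) the waveform is independent of $\gamma$ and $g_f$. This agrees qualitatively with the insensitivity of the frequencies reported in Ref. [4]. For five bosons in the same triple well the leading term vanishes, although $\nu=5/3$ is incommensurate.

#### 5. The half-well imbalance

For $a=-\operatorname{sgn}y$, Eq. (8) holds after integration against any smooth function of $\tau$ with compact support in $(0,\infty)$. Equation (11) is unchanged. Its cross term contains only frequencies of at least $\lambda/8$ in $\tau$, so the integration makes it smaller than any power of $1/\lambda$.

In the first term of Eq. (11), write $a$ as a smooth odd weight plus a bounded odd remainder supported in $|y|<\eta$. Split the state of the observed atom by a smooth cutoff in its one-body energy, equal to one near zero and vanishing above $\lambda^2/32$. This separates the resting atoms from the emitted ones.

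The state $u_0(0)$ is even under $R$ up to $o(1)+O(\Lambda^{-1/2})$, because it approximates $\Psi_>(0)/\varepsilon$. By the one-body version of Eq. (10), the low-energy part of the remainder's expectation vanishes to the same accuracy. The other parts are bounded, through the Cauchy–Schwarz inequality, in terms of the time that emitted atoms spend in $|y|<\eta$. This time tends to zero with $\eta$, which proves the claim.

### B. Interaction and lattice-depth quenches for filling $\nu\le1$

For $N\le n$ a negative interaction quench obeys a much stronger bound. For all $0\le g_f\le g_{in}\le\infty$ and every bounded odd weight,

$$\sup_t|D_j(t)|=O(e^{-c\sqrt{V_0}}).\tag{19}$$

Let $\epsilon_1<\epsilon_2<\cdots$ be the one-body levels. The initial energy is at most the fermionic one [9], so $\langle H_0\rangle_t\le\langle H_f\rangle\le E\le N\epsilon_n$. The mean number of atoms outside the lowest band is therefore at most $N(\epsilon_n-\epsilon_1)/(\epsilon_{n+1}-\epsilon_1)$, which is exponentially small. The lowest-band orbitals are even under $R$ to exponential accuracy (Appendix, part 4), and Eq. (19) follows.

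Now lower the depth suddenly from $(\kappa V_0)^2$ to $V_0$, with $\kappa>0$ fixed. The initial zero-point energy is then comparable with the final barrier. The initial state may belong to either regime, defined with the initial depth, and $g_f=g_{in}$ is allowed in (F). For $N\le n$ we find

$$D_j(\tau/\lambda)\longrightarrow\sum_{d\ge1}(p_{j-d}-p_{j+d})\int_1^\infty a\big(X(\tau,\xi)-\pi d\big)\frac{e^{-\xi^2/\kappa}}{\sqrt{\pi\kappa}}\,d\xi,\tag{20}$$

with $p$ given by Eq. (6).

Indeed, by Eq. (4) the atoms start at distinct well centers, each with the Gaussian momentum distribution in Eq. (20). Different configurations have disjoint supports in phase space. Since $\langle H_f\rangle=O(\lambda^2)$, a smooth energy cutoff at $\Lambda\lambda^2$ costs $O(\Lambda^{-1/2})$. As in Eq. (14), the cutoffs in $H_f$ and $H_0$ differ by $o(1)$. Section III A 3 then applies unchanged.

The limit vanishes for $N=n$ and $N=n-1$. For $N\le n-2$ the sequence $p$ is not symmetric about $l=1$, since symmetry about both $1$ and $\frac12$ would make it constant. As $\tau\to0$, the weight of atoms beyond a distance $x$ is $\exp[-(x^2+o(1))/4\kappa\tau^2]$. For $a(y)=y$ the sum is thus dominated by atoms just entering the well from the nearest $d$ with $p_{1-d}\ne p_{1+d}$, and it is nonzero. The outer wells therefore acquire a dipole moment of order one exactly when $N\le n-2$.

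## IV. Conclusions and Outlook

We have derived the leading intrawell asymmetry of quenched bosons in a deep lattice for arbitrary $N$ and $n$. The two conditions found numerically in Ref. [4] have separate origins. Filling above one is needed for a well to emit pairs. Incommensurability is needed for different wells to emit unequally. The latter is not always sufficient, because at strong coupling a single hole spreads uniformly. Collisions of the emitted atoms with resident atoms, invoked in Ref. [4], play no role at this order.

Equations (8) and (20) are asymptotic in the depth and cover any fixed number of oscillation periods, while Eq. (19) holds at all times. They do not give the discrete spectral lines at depths of a few recoil energies. Open problems include the rate of convergence, final couplings comparable with the band gap, and the subleading signal in the cases where Eq. (8) vanishes.

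## Appendix: The initial state

Parts 1–3 prove Eqs. (4) and (5) for finite $g_{in}$ by the multiple-well method [12]. Part 4 treats $\gamma=\infty$, and part 5 decides when $p$ is uniform.

### 1. Occupation patterns

Fix $\pi/2<L'<L<\pi$. Let $\phi_k$ and $E_k$ be the positive ground state and the energy of $k$ bosons with coupling $g_{in}$ in the potential $V=\lambda^2\sin^2y$, with walls at $\pm L$. By the harmonic approximation [12], the rescaled $\phi_k$ converges to $\Phi_k$ in $H^1$, $E_k/\lambda\to e_k$, and the gap above $E_k$ is of order $\lambda$. We claim that

$$E_{k+1}+E_{k-1}-2E_k\ge c\sqrt\lambda .\tag{A1}$$

In (F), first-order perturbation theory gives the value $g_{in}\sqrt{\lambda/2\pi}\,[1+o(1)]$.

In (S) it suffices to show that $e_k$ is strictly convex. We adapt the spin-rotation argument of Affleck and Lieb [13]. Take $2k$ trapped spin-$\frac12$ bosons in which only equal spins interact. The lowest energy at $S^z=\pm s$ is $e_{k+s}+e_{k-s}$. Colliding bosons form a triplet, so the interaction equals

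$$\frac\gamma2\sum_{i<i'}\delta(y_i-y_{i'})\,(2-\sigma_i^x\sigma_{i'}^x-\sigma_i^y\sigma_{i'}^y).$$

In the basis where $\sigma^y$ is diagonal and $\sigma^x$ flips the spin, the off-diagonal terms are negative. By the Perron–Frobenius theorem, each sector $Y=\prod_i\sigma_i^y=\pm1$ has a unique positive ground state, which must satisfy $\prod_i\sigma_i^x=1$. Since $Y\prod_i\sigma^x_i=(-1)^s$, this state has even $s$ for $Y=1$ and odd $s$ for $Y=-1$.

The operator $Y$ reverses $S^z$, so every level with $s\ne0$ occurs in both sectors. The lowest level at $Y=-1$ thus lies at or below all levels with $s\neq0$, and it is an excited level at $Y=1$. The overall ground state therefore has $s=0$, and $2e_k<e_{k+1}+e_{k-1}$.

By Eq. (A1), $\sum_lE_{N_l}$ takes its minimum $E_*$ exactly on the $\binom nr$ patterns with $N_l\in\{m,m+1\}$. Localizing the atoms in the intervals $|x-z_l|<L$ by a smooth partition of unity costs an energy $O(1)$. Dropping the repulsion between different intervals only lowers the energy. Hence at most $\binom nr$ levels lie below $E_*+c\sqrt\lambda/2$.

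### 2. Tunneling matrix

Put $\ell(y)=1-\cos y$, so that $\ell(y)+\ell(\pi-y)=2$ and $\ell(L')>1$. For every $\eta>0$, Agmon's estimate bounds $e^{(1-\eta)\lambda\sum_i\ell(y_i)}\phi_k$ in the norm of Eq. (4). We say that a term has exponent $s$ if it is $O(e^{-(s-\eta)\lambda})$ for all $\eta>0$.

We build one trial state for each minimizing pattern. Multiply each coordinate of $\phi_{N_l}$ by a smooth even cutoff, equal to one for $|y|\le L'$ and supported in $(-L,L)$. Center the result at $z_l$, subtract for each atom its image in an adjacent wall, and symmetrize the product over the wells. Every atom is thereby attached to a center or to an image center. These states are orthonormal and even under $R$ up to $O(e^{-c\lambda})$.

Applying $H_{g_{in}}-E_*$ produces cutoff terms with exponent $\ell(L')$. It also produces contact terms between atoms attached to different centers, with exponent $2$ in $H^{-1}$. Projection onto the low levels therefore changes the states by $O(e^{-c\lambda})$, and the matrix elements of $H_{g_{in}}-E_*$ only by terms with exponent above $2$.

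The contributions to these matrix elements are as follows.

- A contact term has exponent $2+2\ell(\pi-L)$, because the collision occurs at least $\pi-L$ away from every center.
- A cutoff term has exponent $2\ell(L')$ if the affected atom is attached to the same center in both states.
- Every atom attached to different centers in the two states contributes $2$ to the exponent.

Only a single hop or a single reflection at a wall can thus have exponent as small as $2$.

To evaluate these, put $Z(y)=\sqrt k\,\phi_k(y,\cdot)$, $v=\langle\phi_{k-1}|Z\rangle$ and $\rho_k=\|Z\|^2$. With $H^{(k-1)}$ the one-well Hamiltonian of the other atoms,

$$Z''=\Big[V+H^{(k-1)}-E_k+g_{in}\sum_i\delta(y-y_i)\Big]Z .\tag{A2}$$

Use Green's formula on $[\pi/2,L]$, pairing $v(y)$ with $v(\pi-y)$ for a hop and $Z(y)$ with $Z(\pi-y)$ for a wall. It turns the cutoff terms into Wronskians at the barrier top, while the $\delta$ term again has exponent above $2$. A hop contributes $-J_{m+1}$, and a wall next to $k$ atoms contributes $B_k$, where

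$$J_k=-(v^2)'(\pi/2),\qquad B_k=-\rho_k'(\pi/2),\qquad B_0=0.$$

Up to a constant, the matrix is $J_{m+1}$ times the hard-core Hamiltonian built from $T_\beta$, with

$$\beta=(B_{m+1}-B_m)/J_{m+1}.\tag{A3}$$

### 3. Tails under the barrier

We now measure lengths in units of $\lambda^{-1/2}$ and energies in units of $\lambda$. Then $V(u)=\lambda\sin^2(u/\sqrt\lambda)$, the coupling is $\gamma_\lambda=g_{in}/\sqrt\lambda$, and $\mu=E_k-E_{k-1}$ is bounded. Put $I(u)=\lambda\ell(u/\sqrt\lambda)$.

Let $w''=(V-\mu)w$ with $w(L\sqrt\lambda)=0$ and $w(M)=1$. Given a small $\eta$, choose $M$ so large that the WKB bounds $(1-\eta)\sqrt V\le-w'/w\le(1+\eta)\sqrt V$ hold on $[M,L'\sqrt\lambda]$. The identity $\partial_\mu(w'/w)=w^{-2}\int_u^{L\sqrt\lambda}w^2$ then gives, near the barrier top,

$$c\ln\lambda\le\partial_\mu\ln w\le C\ln\lambda .\tag{A4}$$

Projecting Eq. (A2) onto $\phi_{k-1}$ gives $v''=(V-\mu)v+U$, where $U\ge0$ comes from the $\delta$ term. It contains $u$ twice in $\phi_k$ and once in $\phi_{k-1}$. The Agmon and trace estimates therefore give $\int_u^{L\sqrt\lambda}U\le C\gamma_\lambda e^{-3(1-\eta)I(u)}$. On $[M,L'\sqrt\lambda]$ it follows that

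$$0\le-(v/w)'=w^{-2}\int_u^{L\sqrt\lambda}Uw\le C\gamma_\lambda e^{-I(u)} .\tag{A5}$$

Thus $v/w=\alpha_k+o(1)$ near the barrier top, where $\alpha_k$ is the large-$u$ limit of $v/w$ in the harmonic problem. In (F) this gives $\alpha_k=\sqrt k\,h_0(M)$.

In (S) we also have $\alpha_k>0$. Otherwise Eq. (A5) would make the harmonic $v$ of size $O(e^{-(1-\eta)u^2})$. To exclude this, place the other atoms in disjoint subintervals of $(0,1)$, where $\Phi_k$ obeys the noninteracting equation for $u>1$. At large $u$, the product of $e^{-(1+\eta)u^2/2}$ with the Dirichlet ground states of these intervals is a subsolution. The maximum principle gives $v\ge ce^{-(1+\eta)u^2/2}$, a contradiction.

Next let $v_\perp=\|Z-v\phi_{k-1}\|$, and let $\Delta>0$ bound the gap of $H^{(k-1)}$ from below. Completing the square in the $\delta$ term of Eq. (A2) gives an inequality of Hoffmann-Ostenhof type [14],

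$$v_\perp v_\perp''\ge(V-\mu+\Delta)v_\perp^2-\tfrac14\gamma_\lambda\rho_{k-1}v^2 .$$

Here $v\le Cw$, and $\rho_{k-1}(u)\to0$ at large $u$ uniformly in $\lambda$. Fix $\eta'>0$. Beyond a fixed point we have $v_\perp''\ge(V-\mu+\Delta/2)v_\perp$ wherever $v_\perp\ge\eta'w$. The maximum principle yields $v_\perp\le\eta'w+C_{\eta'}\tilde w$, where $\tilde w$ is $w$ with $\mu$ lowered by $\Delta/2$. By Eq. (A4), $v_\perp=o(w)$ near the top.

Both $v$ and $\sqrt{\rho_k}$ are nonnegative subsolutions of the equation for $w$ and vanish at $L\sqrt\lambda$. Hence $w^2(v/w)'$ and $w^2(\sqrt{\rho_k}/w)'$ are nonpositive and nondecreasing. On the interval of length $\lambda^{-1/2}$ before the top, both ratios equal $\alpha_k+o(1)$ and $w$ varies by a bounded factor. The derivatives of the ratios at the top are therefore $o(\sqrt\lambda)$, whereas $|w'/w|$ is of order $\sqrt\lambda$. Consequently

$$B_k\sim J_k\sim2\alpha_k^2\,w|w'|\,\big|_{\rm top}.$$

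Since $\eta$ is arbitrary, $J_k=e^{-[2+o(1)]\lambda}$, which dominates all errors of part 2.

For $m\ge1$, the values of $\mu$ at $k=m$ and $k=m+1$ differ by $O(\lambda^{-1/2})$ in (F). In (S) their difference tends to a positive constant. Equation (A4) thus gives $J_m/J_{m+1}\to m/(m+1)$ in (F) and $J_m/J_{m+1}\to0$ in (S). Equation (A3) tends to $1/(m+1)$ and $1$, respectively, and to $1$ for $m=0$. The limiting hard-core Hamiltonian has a unique ground state, which proves Eqs. (4) and (5).

### 4. Impenetrable bosons

For $\gamma=\infty$, $\Psi$ is the modulus of the Slater determinant of the $N$ lowest orbitals [9]. Consider the orbital $\psi$ with index $bn+s$, where $1\le s\le n$. After rescaling, it converges in $H^1$ to $\vartheta_lh_b$ in well $l$. Cut off to one well, it solves the symmetric one-well equation up to an exponentially small error. Levels of the opposite parity are a distance of order $\lambda$ away, so $R\psi=(-1)^b\psi+O(e^{-c\lambda})$.

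The odd extension of $\psi$ solves Mathieu's equation with Floquet exponent $b+s/n$, so

$$\psi(x+\pi)+\psi(x-\pi)=2(-1)^b\cos(\pi s/n)\,\psi(x).$$

Together with oddness, this forces $\vartheta_l\propto(-1)^{bl}\sin[\pi s(l-\frac12)/n]$. Filling $m$ bands and $r$ further orbitals gives Eq. (4) with $\beta=1$. The function $f_{12}$ is a sum of products of orbitals, each product containing one derivative. Since $H^1$ convergence in one dimension implies uniform convergence, the rescaled $f_{12}$ converges in $L^2$.

### 5. Nonuniformity for $0<\beta<1$

For $r=0$, and by symmetry for $n=2$, the sequence $p$ is uniform. Let $n\ge3$ and $0<r<n$. The eigenvalues $\omega_s$ of $T_\beta$ increase strictly with $\beta$, from $-2\cos\frac{\pi s}{n+1}$ at $\beta=0$ to $-2\cos\frac{\pi s}n$ at $\beta=1$. Hence $\omega_s<0$ for $s\le n/2$, $\omega_s>0$ otherwise, and $\omega_s+\omega_{n+1-s}>0$.

Put $\omega=-2\cos q$, $Q_l=[\sin lq+\beta\sin(l-1)q]/\sin q$ and $\Pi(\omega)=\det(T_\beta-\omega)$. By Cramer's rule, eigenvector $s$ has the weight $-Q_lQ_{n+1-l}/\Pi'$ on site $l$, evaluated at $\omega_s$. Moreover,

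$$Q_{l+1}Q_{n-l}-Q_lQ_{n+1-l}=(1+\beta^2-\beta\omega)\frac{\sin(n-2l)q}{\sin q},$$

and the prefactor is positive on the spectrum. Put $n_0=\lfloor(n-1)/2\rfloor$. If $p$ were uniform, the equations $p_{l+1}=p_l$ for $l\le n_0$ would give

$$\sum_{s\le r}\frac{(1+\beta^2-\beta\omega_s)\,\omega_s^{\,2i+\iota}}{\Pi'(\omega_s)}=0,\qquad i=0,\dots,n_0-1,\tag{A6}$$

with $\iota=0$ for odd $n$ and $\iota=1$ for even $n$. The same equations would hold for the sum over $s>r$.

If $r\ne n/2$, the shorter sum has at most $n_0$ terms, and its $\omega_s$ have one sign. The Vandermonde determinant in $\omega_s^2$ then rules out Eq. (A6).

If $r=n/2=n_0+1$, the terms with $i=0$ must be proportional to $1/\prod_{s'\le r,\,s'\ne s}(\omega_s^2-\omega_{s'}^2)$. Equivalently, the function

$$(1+\beta^2-\beta\omega)\prod_{s\le r}\frac{|\omega_s|-\omega}{\omega_{n+1-s}-\omega}$$

takes the same value at $\omega_1,\dots,\omega_r$. Every factor is positive and strictly decreasing for $\omega<0$, and $r\ge2$, so this is impossible. Hence $p$ is nonuniform.
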